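# A short proof that the distance spectrum does not determine bipartiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 13$ we give two connected graphs on $n$ vertices with the same distance spectrum, exactly one of which is bipartite. One is obtained from the other by moving eight edges. The proof computes no determinant, characteristic polynomial or eigenvalue. This simplifies and strengthens a theorem of Gong, Wang and Wang, whose examples have order $61t$ for $t\ge1$.

## 1. Introduction

Graphs are finite and simple. The *distance matrix* of a connected graph $X$ is $D(X)=(d_X(u,v))_{u,v}$, and its multiset of eigenvalues is the *distance spectrum* of $X$.

**Previous results.** Koolen, Hayat and Iqbal [6, Problem 6.4] asked whether the distance spectrum determines whether a graph is bipartite. Heysse [5] reported that there is no counterexample on at most ten vertices.

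Gong, Wang and Wang [4] answered the question in the negative with an infinite family of counterexamples, one pair of order $61t$ for each $t\ge1$. Theirs is the only earlier proof I know. Their graphs are blow-ups of the four-vertex path and of the paw. Using the blow-up framework of Choudhury and Khare [1] and Sylvester's determinant identity, they reduce the two characteristic polynomials to $4\times4$ determinants. Expanding these gives four Diophantine equations in the eight class sizes. They then check that $(1,16,8,36)$ and $(4,9,16,32)$ form a solution, and scale it to obtain the family.

**What is new.** We prove the following.

> **Theorem.** For every $n\ge13$ there are a connected bipartite graph $G$ and a connected non-bipartite graph $H$, both on $n$ vertices, with the same distance spectrum.

This gives the existence theorem of [4], including its infinite family, with different graphs. It covers every order from $13$ on, rather than the multiples of $61$.

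The proof needs no reduction lemma, no determinant expansion and no Diophantine system. Each distance matrix is one common matrix minus a correction built from four orthogonal vectors with entries $0,\pm1$. An orthogonal change of basis carries one correction to the other and fixes the common matrix. The only linear algebra used is that an orthonormal list extends to an orthonormal basis, and that similar matrices have the same spectrum.

Proving cospectrality by an orthogonal matrix that fixes the indicator vectors of a vertex partition goes back to Godsil and McKay [3]. See [2, 5] for related switching constructions for the distance matrix. The proof below uses no result from these papers or from [4].

## 2. Proof of the theorem

### The graphs

Partition $n$ vertices into five *classes*
$$
A=\{a_1,a_2,a_3,a_4\},\quad B=\{b_1,b_2,b_3,b_4\},\quad P=\{p_1,p_2\},\quad Q=\{q_1,q_2\},\quad Z,
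$$
where $|Z|=n-12\ge1$. Let $F$ be the connected graph obtained by completely joining consecutive classes in the sequence
$$
A\;-\;P\;-\;Z\;-\;Q\;-\;B .
$$
Add eight edges to $F$ in two ways:

- for $G$, add $p_1b_1,\ p_1b_2,\ p_2b_3,\ p_2b_4$ and $q_1a_1,\ q_1a_2,\ q_2a_3,\ q_2a_4$;
- for $H$, add the $8$-cycle $a_1b_1a_2b_2a_3b_3a_4b_4$.

Then $G$ is bipartite, with sides $P\cup Q$ and $A\cup B\cup Z$. The graph $H$ is not bipartite, since it contains the $5$-cycle $a_1p_1zq_1b_1$ for any $z\in Z$.

### The distances

In $G$, any two vertices of $P\cup Q$ have a common neighbour in $Z$. Any two vertices of the other side also have a common neighbour, since each is adjacent to at least three of the four vertices of $P\cup Q$. So distinct vertices on the same side are at distance $2$, and non-adjacent vertices on opposite sides are at distance $3$. The latter are the non-adjacent pairs in $P\times B$ and in $Q\times A$.

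In $H$, the classes $A,P,Z,Q,B$ form a pentagon, and edges join only consecutive classes. Two vertices in the same class have a common neighbour already in $F$. Two vertices in distinct non-consecutive classes have a common neighbour in the class between them, because one is adjacent to all of that class and the other to part or all of it. The remaining non-adjacent pairs lie in $A\times B$. They have no common neighbour, as no class is next to both $A$ and $B$, so the $8$-cycle shows that they are at distance $3$.

Let $M$ be the matrix with entry $1$ at the pairs adjacent in $F$ and entry $2$ everywhere else, including the diagonal. We have shown that
$$
D(G)=M-2I-S_G,\qquad D(H)=M-2I-S_H, \tag{1}
$$
where $S_X$ has entry $+1$ at the added edges of $X$, entry $-1$ at the pairs at distance $3$ in $X$, and $0$ elsewhere. Up to transposition, the only nonzero blocks are
$$
S_G[P,B]=S_G[Q,A]=\begin{pmatrix}1&1&-1&-1\\-1&-1&1&1\end{pmatrix},
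\qquad
S_H[A,B]=\begin{pmatrix}1&-1&-1&1\\1&1&-1&-1\\-1&1&1&-1\\-1&-1&1&1\end{pmatrix}.
$$

### The change of basis

Identify each vertex with its standard basis vector in $\mathbb R^n$, and write $x*y=xy^{\mathsf T}+yx^{\mathsf T}$. The rows displayed above come in opposite pairs, so
$$
\begin{aligned}
S_G&=(p_1-p_2)*(b_1+b_2-b_3-b_4)\;+\;(q_1-q_2)*(a_1+a_2-a_3-a_4),\\
S_H&=(a_1-a_3)*(b_1-b_2-b_3+b_4)\;+\;(a_2-a_4)*(b_1+b_2-b_3-b_4).
\end{aligned}\tag{2}
$$
In each line, the four vectors in parentheses have squared lengths $2,4,2,4$. They are orthogonal to one another and to the indicator vectors $\mathbf 1_C$ of the five classes.

Each line, together with the five indicator vectors, thus gives a list of nine orthogonal vectors, and corresponding vectors in the two lists have equal lengths. Normalise both lists and extend them to orthonormal bases. This gives an orthogonal matrix $U$ that fixes every $\mathbf 1_C$ and sends the four vectors of the first line, in order, to those of the second.

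Since $U(xy^{\mathsf T})U^{\mathsf T}=(Ux)(Uy)^{\mathsf T}$, we have $US_GU^{\mathsf T}=S_H$. An entry of $M$ depends only on the classes of its row and column, so $M$ is a linear combination of the matrices $\mathbf 1_C\mathbf 1_{C'}^{\mathsf T}$. Hence $UMU^{\mathsf T}=M$. By (1),
$$
U\,D(G)\,U^{\mathsf T}=D(H),
$$
so $G$ and $H$ have the same distance spectrum. $\qquad\blacksquare$

## 3. Remarks

These remarks are not needed for the proof.

**Minimum order.** Gong, Wang and Wang [4] ask for the least order of such a pair. The theorem lowers the upper bound from $61$ to $13$. Together with the computation reported in [5], it shows that the minimum is $11$, $12$ or $13$. I do not decide which.

**Other invariants.** The pairs in [4] also differ in number of edges, diameter and Wiener index. Ours agree in all three: both graphs have $4n-24$ edges and eight pairs at distance $3$, and all other pairs are at distance $2$. Both are also triangle-free, since the edges of $H$ follow the pentagon of classes. So even among triangle-free graphs, the distance spectrum and the number of pairs at each distance together fail to determine bipartiteness.

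Our pairs also recover the observation in [4] that the distance spectrum does not determine the rank of the distance matrix over $\mathbb F_2$. Modulo $2$, the matrix $D(G)$ is the adjacency matrix of a complete bipartite graph, and has rank $2$. The matrix $D(H)$ becomes the adjacency matrix of the $5$-cycle with rows and columns repeated. It has rank $4$, because over $\mathbb F_2$ the kernel of the adjacency matrix of the $5$-cycle consists of the constant vectors.

**The common spectrum.** For readers who want a numerical check, put $m=n-12$. The matrices $M$ and $S_G$ have orthogonal column spaces. By (2), the nonzero eigenvalues of $S_G$ are $\pm\sqrt8$, each twice. The vectors constant on classes split into those that are odd and those that are even under $A\leftrightarrow B$, $P\leftrightarrow Q$. On these two subspaces $M$ acts by
$$
\begin{pmatrix}0&-2\\-4&0\end{pmatrix}
\qquad\text{and}\qquad
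\begin{pmatrix}16&6&2m\\12&8&m\\16&4&2m\end{pmatrix},
$$
respectively. Therefore $D(G)+2I$ and $D(H)+2I$ both have characteristic polynomial
$$
\mu^{\,n-9}\,(\mu^2-8)^3\,\bigl(\mu^3-2n\mu^2+(12m+56)\mu+16m\bigr).
$$

## References

[1] P. N. Choudhury and A. Khare, *The blowup-polynomial of a metric space: connections to stable polynomials, graphs and their distance spectra*, Canad. J. Math. 76 (2024).

[2] O. Friesen, C. Kolko, N. Layman, K. Lorenzen, S. Zaske and A. Zeigler, *A cospectral construction for the generalized distance matrix*, arXiv:2412.05389.

[3] C. D. Godsil and B. D. McKay, *Constructing cospectral graphs*, Aequationes Math. 25 (1982), 257–268.

[4] F. Gong, K. Wang and W. Wang, *The distance spectrum does not determine bipartiteness*, arXiv preprint, August 2026.

[5] K. Heysse, *A construction of distance cospectral graphs*, Linear Algebra Appl. 535 (2017), 195–212; arXiv:1606.06782.

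[6] J. H. Koolen, S. Hayat and Q. Iqbal, *Hypercubes are determined by their distance spectra*, Linear Algebra Appl. 505 (2016), 97–108; arXiv:1512.04160.
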